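# Eliminating Star-Free Constraints from Word Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checking a path of a string-manipulating program with equality tests requires solving word equations, usually together with regular constraints. With regular constraints this problem is PSPACE-complete. Without them it is conjectured to be in NP.

We show that a large class of constraints adds nothing to the complexity of word equations. We give conditions on a monoid morphism under which constraints recognised by it can be eliminated by a nondeterministic polynomial-time reduction. The conditions cover every fixed collection of star-free languages, every aperiodic monoid given by its multiplication table, and any number of forbidden factors. An exponential bound on shortest solutions of unconstrained equations would extend to all these cases. For constraints from a variety of aperiodic monoids we obtain a dichotomy: the problem is equivalent to unconstrained word equations inside **DA** and is PSPACE-complete otherwise. For an arbitrary monoid given by its table, only its subgroups matter.

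As an unconditional consequence, equations in which each variable occurs at most once per side remain in NP under constraints in any tabulated monoid whose subgroups are abelian. We do not settle whether general word equations are in NP.

## 1 Introduction

A symbolic execution of a program is a sequence of assignments and assertions. It is *feasible* if some input passes all the assertions. For programs over strings, Chen, Hague, Lin, Rümmer and Wu [3] proved that feasibility is decidable when the assertions are recognisable relations and the operations have effectively recognisable pre-images of regular languages. The simplest test outside their conditions is equality of two strings, as in the following path:

$$y := x\circ u;\quad \mathbf{assert}(y == v\circ x);\quad \mathbf{assert}(u\in(ab)^*);\quad \mathbf{assert}(\neg\,\mathsf{contains}(x,\texttt{<script})).$$

The first two statements give the *word equation* $xu=vx$. The last two are *regular constraints*.

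Word equations alone are NP-hard and in PSPACE [14, 11]. Plandowski and Rytter [15] conjectured that shortest solutions have at most exponential length, and showed that this would put the problem in NP. With regular constraints the problem is PSPACE-complete [6]. With length constraints it has recently been shown undecidable [10].

The PSPACE lower bound for regular constraints comes from intersecting many automata and uses no equations at all. It says nothing about paths like the one above, whose constraints are few or simple. Such constraints also cannot just be rewritten as equations: over three letters, even $x\in\{a,b\}^*$ is not definable by word equations [12]. Thus a proof of the Plandowski–Rytter conjecture would not, on its face, apply to our example.

The known NP upper bounds have the same limitation. Day and Manea [4] proved membership in NP for equations in which each variable occurs at most once on each side, and Yonemoto [18] extended this to quadratic equations with one linear side. Both results exclude constraints. Day, Manea and Nowotka [5] allow automata of constant size, but require the variables to appear in the same order on both sides.

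This leaves two questions. *Which regular constraints make word equations harder? Does an upper bound for word equations carry over to the remaining constraints?*

**Contributions.** We give four conditions on a morphism into a finite monoid (Section 3). For aperiodic monoids, they allow us to reduce constrained word equations to unconstrained ones in nondeterministic polynomial time (Theorem 3.1). The reduction also transfers bounds on shortest solutions. It has the following consequences.

1. Word equations with constraints in one aperiodic monoid, given by its table, and with any number of forbidden factors are in NP if and only if unconstrained word equations are (Theorem 4.1).
2. For any number of constraints from a variety $\mathbf V$ of aperiodic monoids, the problem is equivalent to unconstrained word equations if $\mathbf V\subseteq\mathbf{DA}$, and PSPACE-complete otherwise (Theorem 4.3).
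3. Constraints in an arbitrary monoid, given by its table, reduce to constraints in its subgroups (Theorem 4.4).
4. The NP bound of Day and Manea survives the constraints of item 1, the **DA** constraints of item 2, and constraints in tabulated monoids with abelian subgroups (Theorem 5.1).

The central problem, membership of unconstrained word equations in NP, remains open. For general equations our results are therefore equivalences, and do not improve the PSPACE upper bound.

The proof builds on the recompression method of Jeż [11], which Diekert, Jeż and Plandowski [7] adapted to regular constraints. Recompression may need a number of phases logarithmic in the length of the solution, and this is not known to be polynomial. We add a step that compresses, all at once, every factor whose value stays in one $\mathcal J$-class. The number of steps then depends only on the depth of the monoid. The new step is certified by an unconstrained system. Solutions of that system may violate the constraints, but they can always be repaired by inserting letters.

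Induction along the $\mathcal J$-order is familiar from factorisation forests [17]. Our dichotomy relies on the results of Fleischer and Kufleitner [9] for the intersection problem, which is the case without equations. Varieties of constraints were also studied in [8], in connection with the exponent of periodicity.

## 2 Preliminaries

**Word equations.** A *system* $S$ is a finite list of equations $U=V$, where $U$ and $V$ are words over letters and variables. The letters occurring in $S$ are its *constants*. Its size $|S|$ is the total number of symbols. A *solution* assigns a possibly empty word to each variable so that the two sides of every equation agree. We write WE for the satisfiability problem of such *plain* systems. Erasing letters other than the constants preserves solutions, so the ambient alphabet is irrelevant.

A system is *quadratic* if every variable occurs at most twice. It is *side-linear* if every variable occurs at most once in all the left sides together and at most once in all the right sides together. Side-linear equations are called *regular* in [4, 5].

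**Reductions.** An *NP-reduction* is a nondeterministic polynomial-time algorithm in which each run either rejects or outputs an instance of the target problem. The input must be positive exactly when some output is positive. NP is closed under these reductions. Two problems are *NP-equivalent* if each NP-reduces to the other.

**Finite monoids.** We refer to [13] for background. In a finite monoid $N$, write $s\le_{\mathcal J}t$ if $s\in NtN$. Green's relations $\mathcal J,\mathcal R,\mathcal L$ mean, respectively, $NsN=NtN$, $sN=tN$ and $Ns=Nt$. We use three standard facts.

- **(G1)** If $s\,\mathcal L\,t$ then $su\,\mathcal L\,tu$. Dually, if $s\,\mathcal R\,t$ then $us\,\mathcal R\,ut$.
- **(G2)** If $st\,\mathcal J\,s$ then $st\,\mathcal R\,s$. If $st\,\mathcal J\,t$ then $st\,\mathcal L\,t$.
- **(G3)** $N$ is *aperiodic*, that is, has only trivial subgroups, if and only if $s\,\mathcal R\,t$ and $s\,\mathcal L\,t$ together imply $s=t$.

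Aperiodic monoids recognise exactly the star-free languages [16]. A $\mathcal J$-class $J$ is *regular* if $st\in J$ for some $s,t\in J$. The variety **DA** consists of the aperiodic monoids whose regular $\mathcal J$-classes are closed under multiplication.

The *depth* $\delta(s)$ is the largest $k$ for which there is a chain $1=s_0>_{\mathcal J}\dots>_{\mathcal J}s_k=s$. Thus $\delta(usv)\ge\delta(s)$, with equality only if $usv\,\mathcal J\,s$.

**Lemma 2.1.** *Suppose that $a_if_ia_{i+1}\,\mathcal R\,a_i$ and $a_if_ia_{i+1}\,\mathcal L\,a_{i+1}$ for $1\le i<k$. Then $w=a_1f_1a_2\cdots f_{k-1}a_k$ satisfies $w\,\mathcal R\,a_1$ and $w\,\mathcal L\,a_k$.*

*Proof.* Let $w_i=a_1f_1\cdots a_i$. If $w_i\,\mathcal L\,a_i$, then (G1) gives $w_{i+1}\,\mathcal L\,a_if_ia_{i+1}\,\mathcal L\,a_{i+1}$. Induction proves the claim for $\mathcal L$. The claim for $\mathcal R$ is dual. ∎

**Constrained systems.** Let $h:\Sigma^*\to N$ be a morphism with image $M$. We call $h(w)$ the *value* of $w$, and apply $\delta$ and Green's relations to words through their values.

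A *constrained system* is a system $S$ together with an element $\mu(x)\in N$ for each variable $x$. A solution $\sigma$ must also satisfy $h(\sigma(x))=\mu(x)$. Memberships in languages recognised by $h$ are brought into this form by guessing $\mu$. We assume that every variable of an input system occurs in it, adding $x=x$ if necessary.

It is convenient to extend $\Sigma$ to an alphabet $\mathbb A$ with infinitely many letters of each value in $M$. This does not affect satisfiability of a system with constants in $\Sigma$, since each additional letter can be replaced by a word over $\Sigma$ of the same value. From now on, constants and solutions are over $\mathbb A$.

## 3 Semantic Conditions and a Generic Reduction

Consider a class of morphisms $h:\Sigma^*\to N$, each given by a finite description that lists $\Sigma$. Recall that a *straight-line program* is a context-free grammar generating a single word. We call the class *shallow* if the following conditions hold for some $d$ polynomial in the size of the description.

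> **(C1)** Elements of $N$ have unique binary codes of length at most $d$. Products and the values of letters are computable in polynomial time, and being a code is in NP.
>
> **(C2)** Every element of $N$ has depth less than $d$.
>
> **(C3)** Every element of $M$ is the value of a word generated by a straight-line program of size at most $d$.
>
> **(C4)** If $a,b\in M$ lie in the same regular $\mathcal J$-class of $N$, then $afb$ lies in that class for some $f\in M$.

The monoid may have exponentially many elements. By (C1), an algorithm can certify $s\,\mathcal R\,t$ or $s\,\mathcal L\,t$ by guessing multipliers. By (C3), it can introduce a letter of $\mathbb A$ together with a certificate that its value lies in $M$. We use both facts without further mention.

Condition (C4) is automatic when $M=N$. Indeed, take $s,t,st$ in the class of $a$ and $b$, and write $s=uav$ and $t=u'bv'$. Then $f=vu'$ gives $st\le_{\mathcal J}afb\le_{\mathcal J}a$.

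**Theorem 3.1.** *For every shallow class of morphisms into aperiodic monoids, satisfiability of constrained systems NP-reduces to WE. The reduction preserves side-linear and quadratic systems.*

*Moreover, there is a polynomial $p$ with the following property. Suppose that every solvable plain system of size at most $m$ has a solution whose words have length at most $B(m)$, where $B(m)\ge2$. Then every solvable input of size $n$ has a solution over $\Sigma$ whose words have length at most $B(p(n))^{p(n)}$. The same implication holds within side-linear systems and within quadratic systems.*

The proof repeatedly splits a system into an upper part and a lower part (Section 3.1). The lower parts can be made plain (Section 3.2), and the upper part becomes trivial after polynomially many splits (Section 3.3).

### 3.1 Splitting a system

**Definition 3.2.** A *split* of a constrained system $S$ consists of three choices.

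1. Replace each variable $x$ by one of $\varepsilon$, $y_x$ and $p_x\hat xs_x$. Assign values to the new variables so that the replacement has value $\mu(x)$. We call $\hat x$ an *upper* variable and $y_x,p_x,s_x$ *lower* variables.
2. Factorise each resulting side into upper variables and *groups*. A group is a nonempty word over constants and lower variables.
3. Give each group a *name*, which is a letter with the same value as the group.

The *upper system* $S^\uparrow$ is obtained by replacing every group by its name. The *lower system* $S^\downarrow$ has the lower variables. For each name, with groups $G_1,\dots,G_r$, it has the equations $G_1=G_2,\ \dots,\ G_{r-1}=G_r$.

A split can be guessed and checked in polynomial time. If $S$ has $v$ variable occurrences, then $S^\uparrow$ has at most $v$, and

$$|S^\uparrow|\le|S|+2v,\qquad |S^\downarrow|\le4|S|.\tag{1}$$

**Lemma 3.3.** *If $S^\downarrow$ and $S^\uparrow$ have solutions, then so does $S$. If their words have lengths at most $\lambda\ge1$ and $\Lambda\ge1$ respectively, then $S$ has a solution with words of length at most $4|S|\lambda\Lambda$.*

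*Proof.* Let $\tau$ solve $S^\downarrow$ and let $\sigma'$ solve $S^\uparrow$. Define a morphism $\varphi$ that sends each name to $\tau(G)$, for any group $G$ with that name, and fixes all other letters. It is well defined because $\tau$ solves $S^\downarrow$, and it preserves values.

Following the replacement chosen for $x$, let $\sigma(x)$ be $\varepsilon$, $\tau(y_x)$ or $\tau(p_x)\,\varphi(\sigma'(\hat x))\,\tau(s_x)$. This word has value $\mu(x)$. If a side $U$ of $S$ becomes $U^\uparrow$ in the upper system, then $\sigma(U)=\varphi(\sigma'(U^\uparrow))$. Hence $\sigma$ solves $S$. A group has at most $2|S|$ symbols, which gives the length bound. ∎

Conversely, a solution $\sigma$ of $S$ and a binary relation $\sim$ on letters induce a split. The *runs* of a word are its maximal factors in which every two consecutive letters $ab$ satisfy $a\sim b$. For a run $r$ of length one, put $\langle r\rangle=r$. For a longer run, let $\langle r\rangle$ be a new letter of value $h(r)$, with different letters for different words $r$.

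Let $r_1,\dots,r_k$ be the runs of $\sigma(x)$.

- If $k=0$, replace $x$ by $\varepsilon$.
- If $k=1$, replace $x$ by $y_x$ and put $\tau(y_x)=r_1$.
- If $k\ge2$, replace $x$ by $p_x\hat xs_x$ and put
$$\tau(p_x)=r_1,\qquad \sigma'(\hat x)=\langle r_2\rangle\cdots\langle r_{k-1}\rangle,\qquad \tau(s_x)=r_k.$$

Each new variable receives the value of its word. For a side $U$, the inner runs $r_2,\dots,r_{k-1}$ of each variable occurrence are also runs of $\sigma(U)$. Every other run of $\sigma(U)$ is spelt by consecutive constants and lower variables. Make these symbols a group, named $\langle r\rangle$, where $r$ is the run they spell.

Groups with the same name spell the same word, so $\tau$ solves $S^\downarrow$. The word $\sigma'(U^\uparrow)$ is obtained from $\sigma(U)$ by replacing each run $r$ by $\langle r\rangle$, so $\sigma'$ solves $S^\uparrow$.

The upper system inherits side-linearity or quadraticity from $S$. For the lower system, we have to prevent a name from being used too often.

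**Lemma 3.4.** *Suppose that $S$ is side-linear or quadratic. The names and the solution $\sigma'$ of an induced split can be changed so that $S^\downarrow$ has the same property, and $\tau$ and $\sigma'$ remain solutions. The change preserves the value at each position, introduces at most $|S^\uparrow|$ letters, and never identifies different letters.*

*Proof.* Consider the positions of the words $\sigma'(U^\uparrow)=\sigma'(V^\uparrow)$, over all equations. Each position is covered once from a left side and once from a right side. For every variable with two occurrences, join the corresponding positions of these occurrences.

The connected components are paths and cycles, and all positions in a component carry the same letter. A cover by a constant terminates a path. Thus each component meets at most two occurrences of constants. In the side-linear case, left and right covers alternate along a path, so at most one of these occurrences is on a left side and at most one is on a right side.

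Give each component that meets a constant its own new letter, of the same value as before. The renamed upper system is solved by the renamed $\sigma'$. Groups with the same new name had the same old name, so $\tau$ still solves the lower system. Each name now has at most two groups, and each group occurs in at most one lower equation. In the side-linear case, keep each group on its original side. ∎

### 3.2 Removing the constraints from lower systems

We use three kinds of relation $\sim$.

- *Pair relations*: $a\sim b$ if $a\in L$ and $b\in R$, for disjoint sets of letters $L$ and $R$.
- The *block relation*: $a\sim b$ if $a=b$.
- *Depth relations*: $a\sim b$ if $\delta(a)=\delta(b)=\delta(ab)=t$, for a fixed $t$.

Call a solution $\tau$ of a system $T$ *simple* if, for one relation of these kinds, $\tau$ maps every variable and every side of $T$ to a single run. The lower system of a split induced by one of these relations has a simple solution.

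**Lemma 3.5.** *Under the assumptions of Theorem 3.1, a nondeterministic polynomial-time procedure transforms a constrained system $T$ into a plain system $T^\circ$, or rejects, such that:*

1. *if $T^\circ$ has a solution with words of length at most $\lambda$, then $T$ has one with words of length at most $2\lambda+d+3$;*
2. *if $T$ has a simple solution, then some output is solvable.*

*The procedure preserves side-linear and quadratic systems. In the case of a pair relation it can output the empty system.*

*Proof.* The procedure guesses the kind of relation. In the arguments for statement 2, $\tau$ denotes the simple solution.

*Pair relations.* Since $L\cap R=\emptyset$, runs have length at most two. Guess $\tau$, check it, and output the empty system.

*The block relation.* We first note that $s^d=s^{d+1}$ for all $s\in N$. By (C2), $s^i\,\mathcal J\,s^{i+1}$ for some $i<d$. Then $s^i=s^{i+1}$ by (G2) and (G3).

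For each variable $z$, guess a letter $a_z$ and an exponent $e_z\le d$, and check that $\mu(z)=h(a_z)^{e_z}$. Replace $z$ by $a_z^{e_z}$ if $e_z<d$, and by $a_z^dz^\circ$ otherwise, where $z^\circ$ is unconstrained. Check that each resulting equation contains only one distinct constant, and output these equations.

Given a solution of the output, change every letter assigned to $z^\circ$ into $a_z$. Both sides of each equation become powers of the same letter, and their lengths still agree. The constraints hold because $s^d=s^{d+1}$. This proves statement 1. For statement 2, choose $a_z$ so that $\tau(z)\in a_z^+$, and take $e_z=\min(d,|\tau(z)|)$.

*Depth relations.* Guess which variables are single letters. Guess these letters, check their values, and substitute them. Check and discard the equations that have no variables left.

For every remaining variable $z$, guess letters $a_z$ and $b_z$. We say that $z$ *begins* with $a_z$ and *ends* with $b_z$. A constant begins and ends with itself. Guess a partition of the remaining variables and equations into *parts*, such that every variable occurs only in equations of its own part.

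For each part, let $A$ consist of the constants in its equations and the letters $a_z,b_z$ of its variables. Call $(a,b)$ a *junction* if, in some side of the part, a symbol ending with $a$ is immediately followed by a symbol beginning with $b$. Guess a *filler* $f(a,b)\in\mathbb A\cup\{\varepsilon\}$ for every $a,b\in A$, and check:

- **(R1)** $a\,f(a,b)\,b\ \mathcal R\ a$ and $a\,f(a,b)\,b\ \mathcal L\ b$ for all $a,b\in A$;
- **(R2)** $f(a,b)=\varepsilon$ for every junction $(a,b)$;
- **(R3)** $\mu(z)\,\mathcal R\,a_z$ and $\mu(z)\,\mathcal L\,b_z$ for every variable $z$ of the part.

Output the equations obtained by replacing each $z$ by $a_zz^\circ b_z$, with $z^\circ$ unconstrained.

To prove statement 1, let $\tau^\circ$ solve the output and consider one part. By erasing other letters, we may assume that its variables are assigned words over $A$. Define

$$\mathrm{fill}(a_1a_2\cdots a_k)=a_1\,f(a_1,a_2)\,a_2\cdots f(a_{k-1},a_k)\,a_k,$$

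and assign to $z$ the word $w_z=\mathrm{fill}(a_z\,\tau^\circ(z^\circ)\,b_z)$.

By (R2), filling inserts nothing between consecutive symbols of a side. Hence the new assignment maps each side $G$ to $\mathrm{fill}(\tau^\circ(G^\circ))$, where $G^\circ$ is the corresponding side of the output. It therefore satisfies the equations.

By (R1) and Lemma 2.1, $w_z\,\mathcal R\,a_z$ and $w_z\,\mathcal L\,b_z$. Together with (R3) and (G3), this gives $h(w_z)=\mu(z)$. Also $|w_z|\le2\lambda+3$.

To prove statement 2, observe that $a\sim b$ implies $a\,\mathcal J\,ab\,\mathcal J\,b$. By (G2) and Lemma 2.1 with empty fillers, a run of length at least two is $\mathcal R$-related to its first letter and $\mathcal L$-related to its last letter. Its value and the values of all its letters lie in one regular $\mathcal J$-class.

Guess the single-letter variables according to $\tau$. Let $a_z$ and $b_z$ be the first and last letters of $\tau(z)$, and form one part for each $\mathcal J$-class that occurs. Then (R3) holds. Put $f(a,b)=\varepsilon$ if $a\sim b$. Otherwise use (C4) to choose a letter $f(a,b)$ that keeps $a\,f(a,b)\,b$ in the class. Now (R1) follows from (G2), and (R2) holds because each side is a single run. Deleting the first and last letters of each $\tau(z)$ gives a solution of the output.

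In all three cases, each variable occurrence produces at most one variable occurrence, on the same side. This proves the preservation claim. ∎

**Example 3.6.** Over $\{a,b\}$, let $h$ record whether a word contains $aa$, begins with $a$, ends with $a$, or is one of $\varepsilon$ and $a$. Let $c$ and $e$ be letters with the values of $ba$ and $ab$. Among their pairwise products, only $ce$ contains $aa$. We may take $f(c,e)=b$ and all other fillers empty.

Suppose that $z$ must have value $h(ba)$ and has been replaced by $cz^\circ c$. A solver for the plain system may return $z^\circ=e$, and the word $cec$ violates the constraint. The filled word $cbec$ has the value of $bababba$, as required. The letter $b$ is inserted into every occurrence of $ce$ on both sides, so the equations continue to hold.

### 3.3 Polynomially many splits suffice

**Lemma 3.7.** *Assume (C1) and (C2), and let $S_0$ be a solvable constrained system of size at most $n$, where $n\ge2$. There is a sequence $S_0,\dots,S_Q$, with $Q=O(d(d+\log n))$, such that:*

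- *$S_{i+1}$ is the upper system of a split of $S_i$ whose lower system has a simple solution;*
- *assigning $\varepsilon$ to every variable solves $S_Q$.*

*If $S_0$ is side-linear or quadratic, so are the lower systems arising from block and depth relations.*

*Proof.* We maintain a solution $\sigma$ of the current system. A letter is *inner* if it occurs in $\sigma(x)$ for some variable $x$. Consider two properties of $\sigma$.

- $A_t$: every inner letter has depth at least $t$.
- $B_t$: every factor of length two of a word $\sigma(x)$ has depth greater than $t$.

Both are preserved by induced splits, since a new inner letter has the value of a nonempty factor of an old word $\sigma(x)$, and consecutive letters stand for consecutive factors. Both are also preserved when letters are replaced by letters of the same value.

Initially $A_0$ holds. Property $A_d$ forces all variables to be empty, by (C2). It therefore suffices to pass from $A_t$ to $A_{t+1}$ in $2k+3$ splits, where

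$$k=c\,(d+\lceil\log_2 n\rceil)$$

for a sufficiently large absolute constant $c$. Then $Q=d(2k+3)$, and by (1) all the $S_i$ have size at most $m=n(1+2Q)$. We fix $c$ so that $2^k\ge2m+2^{d+1}$.

Assume $A_t$. In the side-linear and quadratic cases, we apply Lemma 3.4 to the splits in steps 1 and 3 below.

**Step 1.** Split using the depth relation for $t$. Two consecutive inner letters now stand for consecutive runs $r,r'$. Let $a$ be the last letter of $r$ and $b$ the first letter of $r'$. They have depth at least $t$, and $a\not\sim b$. Hence $\delta(rr')\ge\delta(ab)>t$. So $B_t$ holds from now on.

**Step 2.** Fix one letter of each value. In $\sigma$, replace every letter that is not a constant of the current system by the fixed letter of its value. This preserves the solution and leaves at most $m+|N|$ distinct inner letters. The system is unchanged.

**Step 3.** Split using the block relation, and let $D$ be the resulting set of inner letters of depth $t$. By $B_t$, every letter of $D$ comes from a run of length one. Allowing for Lemma 3.4, we have

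$$|D|\le2m+|N|\le2^k.$$

Moreover, two letters of $D$ that are consecutive in a word $\sigma(x)$ are different.

**Step 4.** Give the letters of $D$ distinct codes of $k$ bits. For each bit position $i$ and each $\beta\in\{0,1\}$, split using the pair relation with

$$L=\{a\in D:\text{bit $i$ of $a$ is }\beta\},\qquad R=D\setminus L.$$

By $B_t$, every inner letter created in this step has depth greater than $t$. So the inner letters of depth $t$ remain in $D$.

After these $2k$ splits, no word $\sigma(x)$ contains two consecutive letters $a,b\in D$. Otherwise these two occurrences were consecutive and uncompressed throughout the step. They are different letters by step 3, so one of the $2k$ relations has $a\sim b$, a contradiction.

**Step 5.** Split using the pair relation with $L=D$ and $R=\mathbb A\setminus D$. Consider a run of $\sigma(x)$ other than its first and last. If it has length two, its depth exceeds $t$ by $B_t$. If it is a single letter, that letter is not in $D$: the next letter would lie outside $D$ by step 4, and would belong to the same run. Thus all new inner letters have depth greater than $t$, which is $A_{t+1}$. ∎

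*Proof of Theorem 3.1.* The reduction guesses $Q$ successive splits, starting from the input. It applies Lemma 3.5 to each lower system, and checks that the empty assignment solves the last upper system. It outputs the union of the resulting plain systems, with their variables renamed apart. For a side-linear or quadratic input, it rejects unless the output has the same property. By (1), this takes polynomial time.

Suppose that an output is solvable. Then every lower system is solvable by Lemma 3.5. Applying Lemma 3.3 backwards along the sequence gives a solution of the input. Conversely, for a solvable input, Lemmas 3.7 and 3.5 provide a run with a solvable output of the required form.

For the length bound, let $q(n)$ be a polynomial bounding $d$, $Q$ and the sizes of all systems involved. The lower systems have solutions with words of length $O(B(q(n))+q(n))$. Each of the $Q$ applications of Lemma 3.3 multiplies lengths by at most $O(q(n))$ times this amount. Finally, (C3) lets us replace each letter outside $\Sigma$ by a word over $\Sigma$ of length $2^{O(d)}$. The resulting bound is at most $B(p(n))^{p(n)}$ for a suitable polynomial $p\ge q$. ∎

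## 4 Expressive Classes of Constraints

We now exhibit two shallow classes, and then drop the assumption of aperiodicity.

### 4.1 One monoid and any number of forbidden factors

**Theorem 4.1.** *The following problem is NP-equivalent to WE. The input is a system, a morphism $h_0:\Sigma^*\to M_0$ into an aperiodic monoid given by its table, and constraints of the forms*

$$h_0(x)\in X\quad(X\subseteq M_0),\qquad \text{“$x$ contains $w$”},\qquad \text{“$x$ does not contain $w$”},$$

*where the words $w$ are part of the input. Shortest solutions of these instances are bounded by $2^{n^{O(1)}}$ if and only if those of plain systems are.*

*Proof.* WE is a special case, so it suffices to find a shallow class of morphisms into aperiodic monoids that recognises the constraints.

Let $P$ be the set of words $w$ in the input. Let $F$ be the set of their factors, including $\varepsilon$. For a word $u$, let $\mathrm{pre}(u)$ and $\mathrm{suf}(u)$ be its longest prefix and suffix in $F$, and let $\mathrm{occ}(u)$ be the set of words of $P$ occurring in it. Define

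$$\kappa(u)=\begin{cases}u&\text{if }u\in F,\\ (\mathrm{pre}(u),\mathrm{suf}(u),\mathrm{occ}(u))&\text{otherwise.}\end{cases}$$

We can compute $\kappa(uv)$ from $\kappa(u)$ and $\kappa(v)$ in polynomial time. This is immediate if $u,v\in F$. Otherwise $uv\notin F$, and

$$\mathrm{occ}(uv)=\mathrm{occ}(u)\cup\mathrm{occ}(v)\cup\mathrm{occ}(\mathrm{suf}(u)\,\mathrm{pre}(v)).$$

Furthermore, $\mathrm{pre}(uv)$ equals $\mathrm{pre}(u)$ if $u\notin F$, and equals $\mathrm{pre}(u\,\mathrm{pre}(v))$ if $u\in F$. Suffixes are symmetric. Thus $\kappa$ is a morphism onto a finite monoid. This monoid is aperiodic, since $\kappa(u^k)$ is constant once $k$ exceeds the lengths of the words in $P$.

Let $h=(h_0,\kappa)$, and let $N=M$ be its image. This monoid is aperiodic, and $h$ recognises all the constraints. At most $K=|M_0|(|F|+|F|^2)$ elements share the same set $\mathrm{occ}$.

The set $\mathrm{occ}$ only grows along a descending $\mathcal J$-chain, so such a chain has at most $(|P|+1)K$ elements. This gives (C2). The prefixes of a shortest word of a given value have distinct values, and $\mathrm{occ}$ only grows along them. So such a word has length less than $(|P|+1)K$, which gives (C3). These short words also certify codes, completing (C1). Condition (C4) holds because $M=N$. ∎

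Any fixed finite collection of star-free languages is recognised by one fixed $M_0$. Restrictions on the alphabets of variables, including the linear constant restrictions of unification theory [2], are forbidden factors of length one.

**Corollary 4.2.** *Fix finitely many star-free languages. Path feasibility is NP-equivalent to WE for programs with the following statements:*

- *assignments using concatenation, or replacement of the first occurrence of a nonempty constant pattern;*
- *assertions that are Boolean combinations of equalities, memberships in the fixed languages, and tests for containing a constant word.*

*Proof.* WE is a special case, since letters can be encoded over two letters in the standard way. For the converse, put the program in static single assignment form and guess the truth value of each atom.

A disequality $u\ne v$ holds exactly when one word is a proper prefix of the other, or $u=xay$ and $v=xbz$ for distinct letters $a,b$. After guessing the case and the letters, it becomes a system of equations.

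Suppose that $z$ results from replacing the first occurrence of $w$ in $x$ by $y$. Let $w'$ be $w$ without its last letter. Then either $z=x$ and $x$ does not contain $w$, or

$$x=x_1wx_2,\qquad z=x_1yx_2,\qquad x_3=x_1w',$$

where $x_3$ does not contain $w$. Guess the case and apply Theorem 4.1. ∎

### 4.2 Many monoids: a dichotomy

Let $\mathbf V$ be a variety of finite monoids. An instance of $\mathrm{WE}(\mathbf V)$ is a system with any number of constraints $h_i(x)\in X_i$. Here each $h_i:\Sigma^*\to M_i$ is a morphism into a monoid $M_i\in\mathbf V$ given by its table.

We use two theorems of Fleischer and Kufleitner [9], in their special cases for aperiodic monoids.

- If every $M_i$ belongs to **DA**, then for every word there is a straight-line program of size polynomial in $\sum_i|M_i|$ whose word has the same image under all the $h_i$.
- If $\mathbf V$ is an aperiodic variety not contained in **DA**, then nonemptiness of $\bigcap_ih_i^{-1}(X_i)$ is PSPACE-complete.

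**Theorem 4.3.** *Let $\mathbf V$ be a variety of aperiodic monoids. If $\mathbf V\subseteq\mathbf{DA}$, then $\mathrm{WE}(\mathbf V)$ is NP-equivalent to WE. Otherwise $\mathrm{WE}(\mathbf V)$ is PSPACE-complete.*

*Proof.* Suppose that $\mathbf V\subseteq\mathbf{DA}$. Take $N=\prod_iM_i$ and $h=(h_i)_i$. Condition (C1) is immediate. The $\mathcal J$-order of $N$ is componentwise, so depths are less than $\sum_i|M_i|$, giving (C2). Condition (C3) is the first cited theorem. Since $N\in\mathbf{DA}$, condition (C4) holds with $f=1$. Theorem 3.1 applies, and WE is the special case without constraints.

Otherwise, the second cited theorem gives hardness for the single equation $x=x$. Membership in PSPACE is from [6]. ∎

The language $(ab)^*$ is star-free, but its syntactic monoid is outside **DA**. By Theorem 4.1, arbitrarily many variables may be constrained to this language at no cost. The hardness in Theorem 4.3 needs an unbounded number of different morphisms.

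### 4.3 Monoids with nontrivial subgroups

A *system over a finite group $H$* is a constrained system with $N=M=H$.

**Theorem 4.4.** *Satisfiability of constrained systems over a finite monoid given by its table NP-reduces to the simultaneous satisfiability of a list of systems over subgroups of that monoid, with disjoint sets of variables. The reduction preserves side-linear and quadratic systems.*

*Proof.* Replace the monoid by the image $M$ of the morphism, and take $N=M$ and $d=|M|+1$. Aperiodicity was used only in the block and depth cases of Lemma 3.5. We replace these two cases, now allowing systems over groups as output.

*The block relation.* For a letter $a$, the elements $h(a)^i$ with $i\ge d$ form a cyclic subgroup of some order $\pi$. If a variable $z$ is a power $a^j$ with $j<d$, substitute that word. Otherwise replace $z$ by $a^ez^\circ$, where $d\le e<d+\pi$ and $h(a)^e=\mu(z)$.

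Regard the equations for the letter $a$ as a system over $\mathbb Z/\pi$, in which $a$ has value $1$ and every $z^\circ$ has value $0$. A simple solution gives a solution of this system. Conversely, in a solution of this system, replace every letter other than $a$ by $a^j$, where $j\in\{0,\dots,\pi-1\}$ is its value. Each $z^\circ$ becomes a power of $a$ with exponent divisible by $\pi$, so the original constraints hold.

*Depth relations.* As before, substitute the single-letter variables, guess the letters $a_z,b_z$, and divide the system into parts. Consider a part with alphabet $A$, and check that the values of its letters and variables lie in one regular class $J$.

By the Rees theorem [13], we can identify $J$ with a set $I\times H\times\Lambda$, where $H$ is a maximal subgroup of $M$. There is a matrix $P:\Lambda\times I\to H\cup\{0\}$, with a nonzero entry in every row and column, such that

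$$(i,g,\lambda)(j,g',\nu)=(i,\ g\,P(\lambda,j)\,g',\ \nu)\qquad\text{if }P(\lambda,j)\ne0.$$

If $P(\lambda,j)=0$, the product leaves $J$. These coordinates can be guessed and checked in polynomial time.

For a letter $a$ with value in $J$, write $h(a)=(i_a,g_a,\lambda_a)$. In the output, give $a$ the value $g_a\in H$. For each $g\in H$, add a letter $[g]$ of value $g$. Transform the part as follows.

- At each junction $(a,b)$, check that $P(\lambda_a,i_b)\ne0$ and insert the letter $[P(\lambda_a,i_b)]$.
- For each variable $z$, check that $\mu(z)=(i_{a_z},g,\lambda_{b_z})$ for some $g$. Replace $z$ by $a_zz^\circ b_z$, and require $z^\circ$ to have value $g_{a_z}^{-1}\,g\,g_{b_z}^{-1}$.

A simple solution gives a solution of the output: insert $[P(\lambda_a,i_b)]$ between every two consecutive letters $a,b$.

Conversely, take a solution of the output. Replace every letter outside $A$ by the letter $[g]$ of its value. For $a,b\in A$ and $q\in H$, define $f(a,q,b)=\varepsilon$ if $q=P(\lambda_a,i_b)$. Otherwise choose $j,\nu$ with $P(\lambda_a,j)\ne0$ and $P(\nu,i_b)\ne0$, and let $f(a,q,b)$ be a letter of value

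$$\bigl(j,\ P(\lambda_a,j)^{-1}\,q\,P(\nu,i_b)^{-1},\ \nu\bigr).$$

In either case, $a\,f(a,q,b)\,b$ has value $(i_a,g_a\,q\,g_b,\lambda_b)$.

Decode a word $a_1w_1a_2\cdots w_{k-1}a_k$, where the $a_i$ are in $A$ and each $w_i$ is a possibly empty word of bracketed letters, by replacing $w_i$ with $f(a_i,q_i,a_{i+1})$. Here $q_i\in H$ is the value of $w_i$. By the multiplication rule, the decoded word has value $(i_{a_1},g,\lambda_{a_k})$, where $g$ is the value in $H$ of the original word.

Assign to $z$ the decoding of $a_zz^\circ b_z$. Its value is $\mu(z)$. The letter inserted at a junction decodes to $\varepsilon$, so each original side evaluates to the decoding of the corresponding output side. The equations therefore hold.

Both constructions preserve the numbers of variable occurrences on each side, or decrease them. The rest of the reduction in Theorem 3.1 is unchanged. ∎

## 5 A Fragment in NP

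For side-linear systems, the reductions lead to unconditional upper bounds.

**Theorem 5.1.** *Satisfiability of side-linear constrained systems is in NP in each of the following cases.*

1. *The morphism belongs to a fixed shallow class of morphisms into aperiodic monoids. In this case, every solvable input of size $n$ has a solution of length $2^{n^{O(1)}}$.*
2. *The monoid is given by its table and all its subgroups are abelian.*

Case 1 includes the constraints of Theorem 4.1 and any number of constraints from **DA**. Case 2 includes any fixed combination of star-free constraints, congruences on lengths, and congruences on letter counts. Side-linear equations are NP-hard even without constraints [5], so the bounds are tight. In particular, the side-linear restriction of Theorem 4.3 is a dichotomy between NP-complete and PSPACE-complete problems.

The proof uses Nielsen transformations. Suppose that one side of a side-linear equation begins with a variable $x$, and the other with a different symbol $y$. An *extension* substitutes $yx$ for $x$ and cancels the leading $y$ from both sides. It is *shared* if $x$ occurs on both sides of this equation. We need two known results.

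- **Day and Manea** [4, Remark 3.2 and Theorem 8.11]; see also [18]. There is a polynomial $D$ with the following property. If an equation $E'$ is reachable from a side-linear equation $E$ by shared extensions, then each is reachable from the other by at most $D(|E|)$ shared extensions.
- **Babai and Szemerédi** [1]. Every element of a finite group $\Gamma$ can be computed from any generating set in $O((1+\log|\Gamma|)^2)$ steps. Each step takes a generator, the inverse of an earlier result, or the product of two earlier results.

**Proposition 5.2.** *Satisfiability of side-linear systems over a finite abelian group $H$, given by its table, is in NP. Solvable plain side-linear systems have solutions of length $2^{n^{O(1)}}$.*

*Proof.* Write $H$ additively. We process the first equation by the following rules.

- Erase, throughout the system, a leading variable of value $0$.
- Cancel equal leading symbols.
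- Apply an extension $x\mapsto yx$ throughout the system, and subtract the value of $y$ from $\mu(x)$.
- Delete the equation if it is $\varepsilon=\varepsilon$.

The system is solvable exactly when these rules can remove all its equations. Indeed, each rule is sound, and a variable with no remaining occurrences can take any value. Conversely, a solution determines an applicable rule, by comparing the words of the two leading symbols. That rule either shortens the solution, or shrinks the system without lengthening the solution.

An extension of a variable $x$ leading the left side removes $y$ from the right side. It inserts $y$ before the other occurrence of $x$, if there is one, and that occurrence is on a right side. The other orientation is symmetric. So all rules preserve side-linearity and do not increase the size.

Shared extensions affect only the first equation and preserve its length. Every other rule shortens or deletes that equation. A successful sequence therefore consists of $O(n^2)$ other steps, separated by segments of shared extensions. This division into segments is also used in [4, 18].

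If $H$ is trivial, the theorem of Day and Manea shortens every segment to polynomial length. Reading the resulting sequence backwards constructs a solution. Each step at most doubles the maximum length of a symbol's word. This proves both claims for plain systems.

In general, consider a segment from $E$ to $E'$. Let $k$ be the number of distinct symbols of $E$, and put $e=|H|$. A shared extension acts on the row vector of their values by an elementary matrix in $\mathrm{GL}_k(\mathbb Z/e)$. Write $[\rho]$ for the matrix of a path $\rho$ of shared extensions. The matrices of closed paths at $E$ form a submonoid of a finite group, hence a group $\Gamma$. We have $\log|\Gamma|\le k^2\log e$.

For every equation $C$ reachable from $E$ by shared extensions, choose paths $\alpha_C$ from $E$ to $C$ and $\beta_C$ from $C$ to $E$, of length at most $D(|E|)$. Take $\alpha_E$ and $\beta_E$ empty. For a single extension $\eta$ from $C$ to $C'$, we have

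$$[\alpha_C]\,[\eta]\,[\alpha_{C'}]^{-1}=[\alpha_C\,\eta\,\beta_{C'}]\,[\alpha_{C'}\beta_{C'}]^{-1}.$$

Multiplying these identities along a path shows two things. First, $\Gamma$ is generated by closed paths of length at most $2D(|E|)+1$. Second, every path from $E$ to $E'$ has matrix $\gamma[\alpha_{E'}]$ for some $\gamma\in\Gamma$.

To certify the segment, guess $\alpha_{E'}$ and a computation of $\gamma$ as in the theorem of Babai and Szemerédi. Each generator used is given by a short closed path. This certificate has polynomial size, and its matrix can be evaluated in polynomial time. It is sound because every element of $\Gamma$ is the matrix of a closed path. Certifying all segments and the intervening steps proves membership in NP. ∎

*Proof of Theorem 5.1.* For case 1, combine both parts of Theorem 3.1 with Proposition 5.2 for plain systems. For case 2, combine Theorem 4.4 with Proposition 5.2 for abelian groups. ∎

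## 6 Conclusion

Aperiodic constraints given by one multiplication table, forbidden factors, and arbitrary lists of constraints from **DA** can all be removed from word equations by an NP-reduction. Consequently, the Plandowski–Rytter conjecture is equivalent to its version with any of these constraints. Any future NP algorithm for word equations will also decide the programs of Corollary 4.2.

Beyond that conjecture, the remaining question for a fixed regular constraint concerns groups. We do not know whether group constraints can be eliminated from general word equations, even for parity of length. For side-linear systems, only non-abelian groups remain.
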